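\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Filtering without disjointness]{Furstenberg's filtering problem without disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Furstenberg's filtering problem, with no disjointness assumption, for ergodic signals of polynomial complexity and weakly mixing noises with a spectral density. The received sum determines the signal up to finitely many candidates, and determines it exactly for all noise levels outside a discrete set. For a weakly mixing signal, a perfect filter exists if and only if signal and noise cannot exchange independent summands.
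\end{abstract}

\maketitle

\section{Filtering Beyond Disjointness}

Let $X=\{X_n\}$ and $Y=\{Y_n\}$, $n\in\ZZ$, be independent real stationary processes, the signal and the noise. In~\cite{Fur67}, H.~Furstenberg asked when $X$ is almost surely a measurable function of the process $X+Y$. Such a function is a {\em perfect filter}. His answer was given in terms of {\em joinings}, that is, of jointly stationary couplings. Two processes are {\em disjoint} when the independent coupling is their only joining. Furstenberg proved the next theorem for integrable processes, and R.~Garbit proved it in general.

\begin{theorem}[\cite{Fur67}, Theorem I.5; \cite{Gar11}]\label{FG}
If $X$ and $Y$ are disjoint, then a perfect filter exists.
\end{theorem}

Later work treats nonlinear channels under a stronger form of disjointness~\cite{FPW95}, signals of zero entropy~\cite{PP97}, random fields~\cite{BLL05}, individual signals in Gaussian white noise~\cite{LPP}, and multiplicative noise~\cite{KL}. Theorem~\ref{FG} requires signal and noise to be of incompatible kinds. So does linear filtering, which is perfect only when the spectral measures are mutually singular. Neither applies when, for instance, $X$ and $Y$ are read along two independent orbits of the same system with Lebesgue spectrum. Moreover, disjointness of two given systems is often very hard to decide. This leaves the following part of Furstenberg's question.

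\begin{problem}\label{P}
If $X$ and $Y$ are not assumed to be disjoint, how much of $X$ does $X+Y$ determine, and what can prevent a perfect filter?
\end{problem}

One obstruction is easy to see. Write $\sim$ for equality in law. We say that $X$ and $Y$ can {\em exchange summands} if there are four independent real processes $A,B,C,D$, with $B$ not deterministic, such that
$$A+B\sim A+C\sim X,\qquad C+D\sim B+D\sim Y.$$
The pairs $(A+B,C+D)$ and $(A+C,B+D)$ then have the law of $(X,Y)$, have the same sum, and differ with positive probability. We shall prove that, for a large class of processes, there is no other obstruction.

Say that $X$ has {\em polynomial complexity}, with exponent $d$, if for every $\eps>0$ there are infinitely many $N$ for which some set $S\subset\RR^N$ of at most $N^d$ words satisfies
$$\mathbb P\Big(\min_{x\in S}\frac1N\sum_{n=1}^N\min(1,|X_n-x_n|)<\eps\Big)>1-\eps.$$
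This is finiteness of the lower slow entropy of Katok and Thouvenot~\cite{KT97} in the polynomial scale. For ergodic systems the property passes to limits in probability of observables, with the same $d$. It therefore holds, for any ergodic measure, for all measurable observables of a subshift with polynomially many words, of an interval exchange, or of a diffeomorphism of a compact manifold whose iterates have polynomially growing derivatives. The last class contains nilsystems and unipotent translations of compact homogeneous spaces; see~\cite{KVW} for their exponents.

If $(X,Y)$ is ergodic, the conditional law of $X$ given $X+tY$ is either almost surely non-atomic or almost surely uniform on a fixed finite number of points, by Rokhlin's skew product theorem. We denote this number of candidates by $L(t)$, with $L(t)=\infty$ in the first case. A perfect filter for the noise $tY$ exists exactly when $L(t)=1$. Here is our answer to Problem~\ref{P}.

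\begin{theorem}\label{main}
Let $X$ be ergodic and of polynomial complexity. Let $Y$ be independent of $X$, weakly mixing and square integrable, and suppose that $Y$ has a spectral density, or that its covariances are $O(n^{-\alpha})$ for some $\alpha>0$. Then:
\begin{enumerate}
\item $L(t)$ is finite for every $t$.
\item $L(t)=1$ for all but finitely many $t$ in each bounded interval, and in particular for all small $t$.
\item If $X$ is weakly mixing, then $(X,Y)$ has a perfect filter if and only if $X$ and $Y$ cannot exchange summands.
\end{enumerate}
\end{theorem}

Furstenberg conceived disjointness as an analogue of coprimality. By (3), it can be replaced here by coprimality of two laws on the real line.

\begin{corollary}
Under the assumptions of Theorem~\ref{main}(3), a perfect filter exists whenever the laws of $X_0$ and $Y_0$ have no common convolution factor other than point masses.
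\end{corollary}

Indeed, the law of each $B_n$ is such a factor. By Cram\'er's theorem, the corollary applies for example when $X_0$ is bounded and the single variable $Y_0$ is Gaussian.

The signal needs no moment. For (1), and for perfect filtering at small $t$, neither does the noise (Theorem~\ref{finite}). The complexity assumption is sharp, in the sense that (1) and (2) both fail if $d$ is allowed to depend on $\eps$ (Section~\ref{examples}).

The proof uses no classification of joinings. We count how many independent copies of the noise can be correlated with the signal in one ergodic joining. This number is zero for disjoint processes, and it is finite under the assumptions above. If the conclusions failed, repeated resampling of the decomposition of the sum would leak the signal into arbitrarily many independent noises.

\section{Probabilistic and Ergodic Background}

Throughout, $\phi=\arctan$, and Hilbert spaces are real. The first lemma is the monotonicity argument of~\cite{Gar11}.

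\begin{lemma}[after \cite{Gar11}]\label{garbit}
Let $\psi$ be strictly increasing, let $t\neq0$, and suppose that $U_1+tV_1=U_2+tV_2$. If the $\psi(V_j)$ are integrable and $\EE[\phi(U_i)\psi(V_j)]=0$ for all $i,j\in\{1,2\}$, then $U_1=U_2$ a.s.
\end{lemma}
\begin{proof}
The variable $t\,(\phi(U_1)-\phi(U_2))(\psi(V_2)-\psi(V_1))$ has mean zero. It vanishes where $U_1=U_2$ and is positive elsewhere.
\end{proof}

\begin{lemma}\label{convex}
If $U\sim U'$ and $U-U'$ is integrable, then $\EE[\phi(U)(U-U')]\geq0$, with equality only if $U=U'$ a.s.
\end{lemma}
\begin{proof}
A primitive $\Phi$ of $\phi$ is Lipschitz, so $\Phi(U)-\Phi(U')$ is integrable. Its mean is zero: truncate both terms at $\pm n$ and use dominated convergence, as in~\cite{Sim77}. By strict convexity, $\phi(U)(U-U')>\Phi(U)-\Phi(U')$ wherever $U\neq U'$.
\end{proof}

\begin{lemma}\label{moments}
Let $\Pi$ be a self-adjoint operator with $0\leq\Pi\leq I$, and let $u\perp\ker\Pi$. If $\ip{\Pi^mu}{v}=0$ for all large $m$, then $\ip uv=0$.
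\end{lemma}
\begin{proof}
Fix a large $m$. The vectors $u-(I-\Pi^m)^nu$ are orthogonal to $v$, and they tend to $u$ as $n\to\infty$ by the spectral theorem.
\end{proof}

A {\em system} is a standard probability space $\Omega$ with an invertible measure-preserving map $T$, and a {\em factor} is an invariant $\sigma$-algebra. A process in $\Omega$ is a sequence $\{\xi\circ T^n\}$. We use the same letter for a process and for the factor that it generates. A {\em copy} of a process is a process with the same law. We write $P_\cF$ for conditional expectation on $\cF$, and $\times_\cF$ for the relatively independent joining over $\cF$. We shall often use the fact that an ergodic marginal of a stationary law is also the marginal of almost every ergodic component.

We need the following part of the Furstenberg--Zimmer structure theory; see also~\cite[Chapters 9 and 10]{Gla03}.

\begin{theorem}[\cite{Fur77}, \cite{Zim76}]\label{FZ}
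In an ergodic system $\Omega$, every factor $\cF$ has a largest distal extension $\overline\cF$. The operation $\cF\mapsto\overline\cF$ is increasing and idempotent, and:
\begin{enumerate}
\item If $\cF=\overline\cF$ and $\Omega'$ is any ergodic extension of $\cF$, then $\Omega\times_\cF\Omega'$ is ergodic.
\item If $\cG\supset\cF$ is a factor such that $\cG\times_\cF\cG$ is ergodic, then $\cG$ and $\overline\cF$ are conditionally independent given $\cF$.
\end{enumerate}
\end{theorem}

We call $\overline\cF$ the closure of $\cF$, and we call $\cF$ {\em closed} if $\cF=\overline\cF$. The closure $\cD$ of the trivial factor is the largest distal factor of $\Omega$. It lies in every closed factor.

\begin{lemma}\label{closure}
In an ergodic system, let $Y$ be a weakly mixing factor independent of a factor $\cF$. Then $Y$ is independent of $\overline\cF$. Moreover, $\overline Y$ and $\overline\cF$ are conditionally independent given $\cD$.
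\end{lemma}
\begin{proof}
The relative square of $\cF\vee Y$ over $\cF$ is the ergodic system $\cF\times Y\times Y$. Theorem~\ref{FZ}(2) gives the first claim. It follows that the relative square of $\overline\cF\vee Y$ over $\cD\vee Y$ is $(\overline\cF\times_\cD\overline\cF)\times Y$, which is ergodic by Theorem~\ref{FZ}(1) and weak mixing. The closure of $\cD\vee Y$ is $\overline Y$. Hence Theorem~\ref{FZ}(2) gives $P_{\overline Y}f=P_{\cD\vee Y}f=P_\cD f$ for every $f\in L^2(\overline\cF)$.
\end{proof}

\section{The Index of a Pair}

From now on $X$ is ergodic and $Y$ is weakly mixing and not constant. Fix a continuous, strictly increasing function $\psi$ such that $\psi(Y_0)$ is square integrable and centered. Every $Y$ admits such functions. The {\em linear case} is that of a square integrable $Y$ with $\psi(y)=y-\EE[Y_0]$. For copies $X^i$ of $X$ and $Y^i$ of $Y$, we always write
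$$f^i=\phi(X^i_0),\qquad g^i=\psi(Y^i_0).$$

The {\em index} $w=w(X,Y)$ is the supremum of the integers $k\geq 0$ for which there is an ergodic joining of $X$ with mutually independent copies $Y^1,\dots,Y^k$ of $Y$ such that
$$\EE[g^i\mid X]\neq0\qquad(1\leq i\leq k).$$
It depends only on $\psi$ and on the laws of $X$ and $Y$.

The definition is modeled on the joining primeness of Lema\'nczyk, Parreau and Roy~\cite{LPR11}, which they used to prove disjointness from infinitely divisible processes; a related earlier result is in~\cite{RT06}. Joining primeness of $X$ means that, in any ergodic joining of $X$ with a product of two weakly mixing systems, one of these two is independent of the rest. It gives $w\leq1$ for every $Y$, and it holds for weakly mixing simple systems. Sections~\ref{sfinite} and~\ref{ssummands} therefore apply to such signals with no spectral assumption on the noise. For Theorem~\ref{main} we use the following bound.

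\begin{lemma}\label{index}
Let $X$ have polynomial complexity with exponent $d$. If $\{\psi(Y_n)\}$ has a spectral density, then $w\leq d$. If its covariances are $O(n^{-\alpha})$ with $0<\alpha<1$, then $w\leq d/\alpha$.
\end{lemma}
\begin{proof}
Take an ergodic joining as in the definition. There are Lipschitz functions $u^i$ of $(X_{-r},\dots,X_r)$ with $|u^i|\leq1$ and $\EE[u^ig^i]>0$. In the case of a spectral density $s$, put $\alpha=1$ and replace $g^i$ by its spectral projection on $\{s\leq K\}$. This is a real centered function of $Y^i$, and the inequalities persist if $K$ is large. In both cases there is a constant $C_1$ such that
\begin{equation}\label{variance}
\EE\Big[\Big(\frac1N\sum_{n=1}^Na_n\,g^i\circ T^n\Big)^2\Big]\leq C_1N^{-\alpha}
\end{equation}
for all numbers $|a_n|\leq1$.

Choose $c>0$ with $\EE[u^ig^i]>2c$ for all $i$. By the ergodic theorem, with probability tending to one,
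$$\frac1N\sum_{n=1}^N(u^ig^i)\circ T^n>2c,\qquad \frac1N\sum_{n=1}^N(g^i)^2\circ T^n\leq 2\|g^i\|^2\qquad(1\leq i\leq k).$$
Let $\eps$, $N$, $S$ be as in the definition of complexity. Extend each $x\in S$ by zeros and put $a^i_n(x)=u^i(x_{n-r},\dots,x_{n+r})$. When $x$ approximates $(X_1,\dots,X_N)$ within $\eps$, the average over $n\leq N$ of $(u^i\circ T^n-a^i_n(x))^2$ is $O(\eps+1/N)$. Fix $\eps$ small. By the Cauchy--Schwarz inequality, for large admissible $N$ there exists, with probability at least $1/2$, a word $x\in S$ such that
$$\frac1N\sum_{n=1}^Na^i_n(x)\,g^i\circ T^n>c\qquad(1\leq i\leq k).$$
For a fixed word these $k$ events are independent. Chebyshev's inequality and~\eqref{variance} now give $1/2\leq N^d(C_1c^{-2}N^{-\alpha})^k$ for infinitely many $N$. Hence $k\leq d/\alpha$.
\end{proof}

Finiteness of the index is used only through the next two lemmas. The first says that a small perturbation of the signal cannot create a correlation with the noise.

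\begin{lemma}\label{isolation}
Suppose that $w<\infty$. There is $\eps>0$ with the following property. Let $(X^0,X^1,Y^1)$ be an ergodic joining of two copies of $X$ and a copy of $Y$, with $Y^1$ independent of $X^1$. If $\|f^0-f^1\|<\eps$, then $\ip{f^0}{g^1}=0$.
\end{lemma}
\begin{proof}
Suppose not. For $m=w+1,w,\dots,1$, in this order, choose such a joining $(X^{m-1},X^m,Y^m)$ with $c_m=|\ip{f^{m-1}}{g^m}|>0$. We can take each $\eps_m=\|f^{m-1}-f^m\|$ so small that, at the end,
$$\|\psi(Y_0)\|\sum_{l<m}\eps_l<c_m\qquad(1\leq m\leq w+1).$$
Glue the triples, attaching the $(m+1)$st to the preceding ones relatively independently over $X^m$. As $Y^m$ is independent of $X^m$, it is independent of the family of all later triples. Thus $Y^1,\dots,Y^{w+1}$ are independent, and their joint law is ergodic by weak mixing. A typical ergodic component keeps this law and the law of each triple. In that component,
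$$|\ip{f^0}{g^m}|\geq c_m-\|g^m\|\,\|f^0-f^{m-1}\|>0$$
for all $w+1$ values of $m$, against the definition of $w$.
\end{proof}

\begin{lemma}\label{chain}
Let an ergodic system $\Omega$ contain a copy $X^0$ of $X$ and closed factors $\cF_1,\dots,\cF_M$. For each $m$ in a set $J\subset\{1,\dots,M\}$, let $Y^m$ be a copy of $Y$ in $\Omega$ that is independent of $\cF_m$. Then, for any $u\in L^2(X^0)$, at most $w$ of the numbers
$$\ip{P_{\cF_{m-1}}\cdots P_{\cF_1}u}{g^m},\qquad m\in J,$$
are non-zero.
\end{lemma}
\begin{proof}
Build a self-joining $(\omega_1,\dots,\omega_M)$ of $\Omega$ by attaching $\omega_{m+1}$ to $(\omega_1,\dots,\omega_m)$ relatively independently over the factor $\cF_m$ of $\omega_m$. It is ergodic, by Theorem~\ref{FZ}(1) and induction. The family $(\omega_{m+1},\dots,\omega_M)$ depends on $\omega_m$ only through $\cF_m$, so it is independent of $Y^m(\omega_m)$ for $m\in J$. Hence the processes $Y^m(\omega_m)$, $m\in J$, are mutually independent. The numbers in the statement equal $\EE[u(\omega_1)g^m(\omega_m)]$, and the definition of $w$ applies.
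\end{proof}

Note that the $Y^m$ need not be independent, or even distinct, in $\Omega$ itself.

\section{Finitely Many Candidates}\label{sfinite}

In this section $X$ and $Y$ are independent and $w<\infty$. The pair $(X,Y)$ is ergodic. We first show that infinitely many decompositions of the sum would produce the orthogonality that disjointness provides in Theorem~\ref{FG}.

\begin{lemma}\label{sequence}
Let $(X^i,Y^i)$, $i\geq0$, be copies of $(X,Y)$ in an ergodic system. Suppose that
\begin{equation}\label{samesum}
X^i+t_iY^i=X^0+t_iY^0\qquad(i\geq1),
\end{equation}
where $t_i\to t\neq0$. Then there is an infinite set of indices on which $\ip{f^i}{g^j}=0$ for all $i,j$.
\end{lemma}
\begin{proof}
Let $Q_i$ be the conditional expectation on the closure of $X^i$. Along a subsequence, $f^i\to f$ and $g^i\to g$ weakly, and $Q_i\to Q$ in the weak operator topology, with $0\leq Q\leq I$.

We claim that $\ip fg=0$. By Lemma~\ref{closure}, $Y^i$ is independent of the closure of $X^i$. So, for any indices $i_0,\dots,i_M$, Lemma~\ref{chain} shows that at most $w$ of the numbers
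$$\ip{Q_{i_{m-1}}\cdots Q_{i_1}f^{i_0}}{g^{i_m}},\qquad 1\leq m\leq M,$$
are non-zero. This is a closed condition on a vector of $\RR^M$. Let $i_M,\dots,i_0$ tend to infinity one after the other. As $M$ is arbitrary, at most $w$ of the numbers $\ip{Q^mf}{g}$, $m\geq0$, are non-zero. If $Qh=0$, then $\|Q_ih\|^2=\ip{Q_ih}{h}\to0$, whence $\ip fh=\lim\ip{f^i}{Q_ih}=0$. Thus $f\perp\ker Q$, and Lemma~\ref{moments} proves the claim.

The laws of $(X^i_0,Y^i_0,X^j_0,Y^j_0)$ have fixed marginals. Take a limit point as $j\to\infty$ for each $i$, and then a limit point of these as $i\to\infty$. Let $(U_1,V_1,U_2,V_2)$ have the resulting law. Since
$$X^i_0+t_iY^i_0-X^j_0-t_jY^j_0=(t_i-t_j)Y^0_0,$$
we have $U_1+tV_1=U_2+tV_2$. The products $f^ig^j$ are uniformly integrable. Hence $\EE[\phi(U_a)\psi(V_b)]$ is zero for $a=b$, by independence, and equals $\ip fg=0$ for $a\neq b$. Lemma~\ref{garbit} gives $U_1=U_2$, so
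$$\|f\|^2=\EE[\phi(U_1)\phi(U_2)]=\EE[\phi(X_0)^2]=\|f^i\|^2.$$
Therefore $f^i\to f$ in norm, and Lemma~\ref{isolation} applies to $(X^i,X^j,Y^j)$ for all large $i,j$ in the subsequence.
\end{proof}

\begin{theorem}\label{finite}
Let $X$ be ergodic and let $Y$ be weakly mixing and independent of $X$, with no integrability assumed. If the index is finite for some $\psi$, then $L(t)<\infty$ for all $t$, and $L(t)=1$ for all small $t$. If it is finite in the linear case, then $\{t:L(t)>1\}$ meets each bounded interval in a finite set.
\end{theorem}
\begin{proof}
Suppose that $L(t)=\infty$, so that $t\neq0$. Draw $(X^i,Y^i)$, $i\geq0$, independently from the conditional law of $(X,Y)$ given $X+tY$. The sequences $X^i$ are almost surely distinct. This remains true in a typical ergodic component, where each pair is still a copy of $(X,Y)$ and~\eqref{samesum} holds with $t_i=t$. Lemmas~\ref{sequence} and~\ref{garbit} give $i\neq j$ with $X^i_0=X^j_0$ a.s. Then $X^i=X^j$ by stationarity, a contradiction.

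Next suppose that $L(t_i)>1$ for distinct numbers $t_i\to t$. For each $i$, take the relative square of $(X,Y)$ over $X+t_iY$, and condition it on the invariant event that the two coordinates differ. By ergodicity, both marginals remain the law of $(X,Y)$. Glue these joinings along their first coordinates and pass to a typical ergodic component. We obtain copies $(X^i,Y^i)$ that satisfy~\eqref{samesum}, with $X^i\neq X^0$ a.s. for all $i\geq1$.

If $t=0$, then $X^i_0\to X^0_0$ in probability, so $\|f^i-f^0\|\to0$. For large $i$, Lemma~\ref{isolation} gives $\ip{f^0}{g^i}=\ip{f^i}{g^0}=0$, and Lemma~\ref{garbit} gives the contradiction $X^i=X^0$.

It remains to exclude $t\neq0$ in the linear case. By Lemma~\ref{sequence} we may relabel so that $t_1<t_2<t_3$ have the same sign and $\ip{f^2}{g^j}=0$ for $j=1,2,3$. Write $t_2=\theta t_1+(1-\theta)t_3$, where $0<\theta<1$. The right side of~\eqref{samesum} is affine in $t_i$, and so
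\begin{multline}\label{three}
\theta(X^2_0-X^1_0)+(1-\theta)(X^2_0-X^3_0)\\
=\theta t_1(Y^1_0-Y^2_0)+(1-\theta)t_3(Y^3_0-Y^2_0).
\end{multline}
All four differences are integrable, by~\eqref{samesum}. Multiply~\eqref{three} by $f^2=\phi(X^2_0)$ and integrate. The right side gives zero, so $X^1=X^2=X^3$ by Lemma~\ref{convex}. The right side of~\eqref{three} therefore vanishes. Multiplying it by $\phi(Y^2_0)$ and using Lemma~\ref{convex} again, we get $Y^1=Y^2=Y^3$. The equations~\eqref{samesum} for $i=1,2$ now give $(t_1-t_2)(Y^1-Y^0)=0$. Thus $X^1=X^0$, a contradiction.
\end{proof}

\section{Exchange of Summands}\label{ssummands}

For a process $X$ in an ergodic system $\Omega$, let $\cH(X)$ be the smallest closed subspace of $L^2(\Omega)$ that contains $L^2(X)$ and is invariant under $P_\cF$ for every closed factor $\cF$.

\begin{lemma}\label{orthogonal}
Let $X$ and $Y$ be processes in $\Omega$, not necessarily independent, with $Y$ weakly mixing and $w(X,Y)<\infty$. Put $g=\psi(Y_0)$. If $\cF,\cG$ are closed factors and $Y$ is independent of $\cF$, then $P_\cF P_\cG g\perp\cH(X)$.
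\end{lemma}
\begin{proof}
Put $\Pi=P_\cF P_\cG P_\cF$ and $u=P_\cF P_\cG g$. It suffices to show that $u$ is orthogonal to each vector $v=P_{\cF_r}\cdots P_{\cF_1}h$, with $h\in L^2(X)$ and the $\cF_i$ closed. Apply Lemma~\ref{chain} to initial segments of the sequence
$$\cF_1,\dots,\cF_r,\ \cF,\ \cG,\ \cF,\ \cG,\ \cF,\ \dots,$$
attaching $Y$ to each displayed $\cF$ that follows a $\cG$. We find that at most $w$ of the numbers
$$\ip{P_\cG P_\cF\Pi^mv}{g}=\ip{\Pi^mu}{v},\qquad m\geq0,$$
are non-zero. Since $\ker\Pi=\ker P_\cG P_\cF$ is orthogonal to $u$, Lemma~\ref{moments} applies.
\end{proof}

We deduce that any two decompositions of a sum have a common refinement. The two signals need not have the same law here, nor the two noises.

\begin{theorem}\label{refinement}
In an ergodic system, let $X+Y=X'+Y'$, with $X$ independent of $Y$ and $X'$ independent of $Y'$. Suppose that $Y,Y'$ are weakly mixing, square integrable and centered, and that each of $X,X'$ has finite index with each of $Y,Y'$ in the linear case. Then there are processes $A,B,C,D$, conditionally independent given the largest distal factor $\cD$, such that
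$$X=A+B,\qquad Y=C+D,\qquad X'=A+C,\qquad Y'=B+D.$$
They are given by $B_0=\EE[Y'_0\mid\overline X]$ and $C_0=\EE[Y_0\mid\overline{X'}]$.
\end{theorem}
\begin{proof}
Let $Q,Q',R'$ be the conditional expectations on $\overline X,\overline{X'},\overline{Y'}$. By Lemma~\ref{closure}, $QY_0=Q'Y'_0=0$. Let $\cH$ be the closure of $\cH(X)+\cH(X')$, and put
$$\Delta=X_0-X'_0=Y'_0-Y_0\in L^2.$$
The differences of the truncations of $X_0$ and $X'_0$ at $\pm n$ lie in $\cH$, converge to $\Delta$, and are dominated by $|\Delta|$. Hence $\Delta\in\cH$. It follows that
$$B_0=QY'_0=Q\Delta\quad\text{and}\quad C_0=Q'Y_0=-Q'\Delta$$
belong to $\cH$. As $\cD$ lies in $\overline X$ and in $\overline{X'}$, we also have
\begin{equation}\label{centered}
P_\cD B_0=P_\cD Y'_0=0,\qquad P_\cD C_0=P_\cD Y_0=0.
\end{equation}

The vector $QC_0=QQ'Y_0$ lies in $\cH$ and is orthogonal to $\cH$ by Lemma~\ref{orthogonal}. So $QC_0=0$, and likewise $Q'B_0=0$. Put $A_0=X_0-B_0$ and $A'_0=X'_0-C_0$. These variables are measurable for $\overline X$ and $\overline{X'}$ respectively. Their difference $\Delta-B_0+C_0$ is in $L^2$ and is annihilated by both $Q$ and $Q'$. Consequently
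$$\EE\big[(A_0-A'_0)(\phi(A_0)-\phi(A'_0))\big]=0,$$
which forces $A_0=A'_0$. We may then define $D_0=Y_0-C_0=Y'_0-B_0$. Composing with the powers of $T$ gives the four identities.

We next show that $B_0$ is measurable for $\overline{Y'}$. Since $Y'_0=B_0+Y_0-C_0$,
$$\|B_0\|^2=\ip{B_0}{R'Y'_0}=\|R'B_0\|^2+\ip{B_0}{QR'Y_0}-\ip{B_0}{R'C_0}.$$
The middle term vanishes by Lemma~\ref{orthogonal}. The last one vanishes because $R'C_0=P_\cD C_0=0$, by Lemma~\ref{closure} and~\eqref{centered}. Thus $R'B_0=B_0$. By symmetry $C_0$ is measurable for $\overline Y$. Altogether, as factors,
$$A\subset\overline X\cap\overline{X'},\qquad B\subset\overline X\cap\overline{Y'},\qquad C\subset\overline Y\cap\overline{X'},\qquad D\subset\overline Y\cap\overline{Y'}.$$
Conditionally on $\cD$, Lemma~\ref{closure} shows that $(A,B)$ is independent of $(C,D)$, that $A$ is independent of $B$, and that $C$ is independent of $D$.
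\end{proof}

\begin{theorem}\label{criterion}
Let $X$ and $Y$ be independent and weakly mixing, with $Y$ square integrable and with finite index in the linear case. Then $(X,Y)$ has no perfect filter if and only if $X$ and $Y$ can exchange summands. In that event, the laws of the summands can be taken invariant under a power of the shift.
\end{theorem}
\begin{proof}
We saw in Section~1 that an exchange rules out a perfect filter. Conversely, let $L=L(1)>1$. We may assume that $Y$ is centered, since a constant can be added to $D$ afterwards. Let $\Omega$ be a typical ergodic component $(X,Y,X',Y')$, with $X'\neq X$, of the relative square of $(X,Y)$ over $X+Y$. Apply Theorem~\ref{refinement} to it.

The pairs $(X,Y)$ and $(X',Y')$ are weakly mixing, so each of them is independent of $\cD$ by Lemma~\ref{closure}. Given $(X,Y)$, the pair $(X',Y')$ takes at most $L$ values, and $L<\infty$ by Theorem~\ref{finite}. Hence $\cD$ consists of $p\leq L$ atoms, which $T$ permutes cyclically. The conditional measure on each atom is invariant under $T^p$. Under this measure both pairs keep their laws, and $A,B,C,D$ are independent.

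Finally, $B_0$ and $C_0$ are orthogonal projections of $Y'_0$ and $Y_0$, with the same remainder $D_0$. So $\|B_0\|=\|C_0\|$, and this norm is positive because $X\neq X'$. On some atom $B_0$ is therefore non-zero. It is centered there by~\eqref{centered}, hence not constant.
\end{proof}

Theorem~\ref{main} follows from Lemma~\ref{index} and Theorems~\ref{finite} and~\ref{criterion}.

\section{Sharpness}\label{examples}

Let $H$ be the process given by a bounded, centered, non-zero observable of the time-one map of the horocycle flow of a compact hyperbolic surface. It is mixing, has a spectral density, and has polynomial complexity. Let $H^0,H^1,\dots$ be independent copies of $H$.

\smallskip
{\em The number of candidates can be arbitrarily large.} Take $X=H^1+\dots+H^a$ and $Y=H^{a+1}+\dots+H^{a+b}$. Theorem~\ref{main} applies. Each choice of $a$ terms among the $a+b$ gives a different candidate, so $L(1)\geq\binom{a+b}{a}$.

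\smallskip
{\em There can be infinitely many exceptional noise levels.} Take $X=H^0$ and $Y=\sum_{l\geq1}2^{-l}H^l$. Theorem~\ref{main} applies again, and swapping $H^0$ with $H^l$ shows that $L(2^l)>1$ for all $l\geq1$.

\smallskip
{\em The exponent $d$ cannot depend on $\eps$.} Take $X=\sum_{l\geq1}2^{-l}H^l$, and let $Y$ be an independent copy of $X$. Truncating the series shows that $N^{d(\eps)}$ words approximate $X$ within $\eps$. Thus the complexity of $X$ is below every superpolynomial scale, while $Y$ is mixing and has a spectral density. Swapping the $l$th terms of the two series gives a different candidate for each $l$, so $L(1)=\infty$. Swapping the $(l+1)$st copy of $H$ in $X$ with the first in $Y$ shows that $L(2^{-l})>1$ for all $l$.

\smallskip
{\em Weak mixing of the noise is not enough.} Choose a continuous symmetric probability measure on the circle whose support, for infinitely many $N$, is covered by $m\leq\log\log N$ arcs of length $N^{-2}$. Let $X$ and $Y$ be independent Gaussian processes with this spectral measure. They are weakly mixing. For $1\leq n\leq N$, the variable $X_n$ is within $O(1/N)$, in $L^2$, of a trigonometric sum with $m$ fixed frequencies and random coefficients of total variance one. Rounding the coefficients gives $(C_\eps m)^{2m}\leq N$ approximating words, so $X$ has polynomial complexity. Yet the conditional law of $X$ given $X+tY$ is a non-degenerate Gaussian law, and $L(t)=\infty$ for every $t\neq0$.

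\end{document}
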